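\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathsf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[A short proof of the vanishing of $\eta_c^R$]
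{A short proof of the vanishing of Dao's invariant for graded complete
intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore, Piepmeyer, Spiroff and Walker showed that Dao's invariant
$\eta_c^R$ is zero when $R$ is a graded complete intersection of
codimension $c>1$ with smooth $\Proj R$. More precisely, a polynomial
refining it vanishes to order at least $c-1$ at $t=1$. We give a short
proof of this theorem over any field, by exhibiting the factor
$(1-t)^{c-1}$ explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete intersection of codimension $c$ with an isolated
singularity, and let $M$ and $N$ be finitely generated $R$-modules. In
high degrees, the lengths of the even $\Tor$ modules of the pair are
given by a polynomial of degree less than $c$, and so are the lengths of
the odd ones. {\em Dao's invariant} $\eta_c^R(M,N)$ compares the two
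coefficients in degree $c-1$ \cite{Dao}. For $c=1$ it is half of
Hochster's $\theta$-invariant. Its interest lies in Dao's theorem that
its vanishing makes the pair $c$-$\Tor$-rigid \cite[Theorem 6.3]{Dao}.

Suppose now that $R$ is standard graded over a field and that
$X=\Proj R$ is smooth. Building on their work on hypersurfaces
\cite{MPSW1}, Moore, Piepmeyer, Spiroff and Walker attached to a pair of
graded modules a polynomial $\eta^R_{c,E}(M,N)(t)$, whose value at $t=1$
is $2^c c!\,\eta_c^R(M,N)$. They proved that it has a zero of order at
least $c-1$ there \cite[Theorem 4.5]{MPSW2}. Walker \cite{Wal} later
obtained the vanishing of $\eta_c^R$ for $c>1$ without a grading, in
characteristic zero, by developing Chern characters for twisted matrix
factorizations. This note gives a short proof of the graded theorem, with
the full order of vanishing and in every characteristic; see
Theorem~\ref{main}.

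The model for the argument is an observation that underlies the work of
Peskine and Szpiro \cite{PS}. If $M$ has a finite graded free resolution,
then there is a single Laurent polynomial $g$ such that, for every graded
$N$, the alternating sum of the Hilbert series of the $\Tor_j^R(M,N)$ is
$g$ times the Hilbert series of $N$. We show that for an arbitrary graded
$M$ the same holds up to a Laurent polynomial, once the sum is truncated
and multiplied by $1-t$ (Lemma~\ref{key}). The theorem follows by writing
this relation for $N$ and for $R$ and eliminating $g$.

The geometric input consists of the Hirzebruch--Riemann--Roch formula and
the Lefschetz theorem for the \'etale cohomology of a complete
intersection. The idea of using the latter is due to \cite{MPSW1,MPSW2},
and we quote it in the same form; Dao and Kurano also apply it to
numerical equivalence on the cone over $X$ \cite[\S 3]{DK}. So \'etale
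cohomology is still needed. What we remove is the apparatus that links it
to $\Tor$ in \cite[\S 4]{MPSW2}: the finite projection of $X$ onto a
projective space, the push-forward maps in $K$-theory and in cohomology,
the Riemann--Roch square comparing them, and the analysis of the
resulting bilinear forms.

Sections \ref{sec:inv} and \ref{sec:graded} set up the statement, and
Section \ref{sec:van} proves it. The appendix recalls a known finiteness
result, which serves only to show that $\eta^R_{c,E}(M,N)(t)$ is a
Laurent polynomial with the stated value at $t=1$.

\section{The invariant $\eta_c^R$} \label{sec:inv}

The following hypotheses are in force for the whole paper.
\begin{itemize}
\item $\sk$ is a field, and $Q=\sk[x_0,\dots,x_{n+c-1}]$ with
  $\deg x_i=1$.
\item $f_1,\dots,f_c\in Q$ is a regular sequence of forms of positive
  degrees $d_1,\dots,d_c$, with $c\geq1$.
\item $R=Q/(f_1,\dots,f_c)$, so that $\dim R=n$, and $\fm$ is its
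  irrelevant ideal.
\item $X=\Proj R$ is smooth over $\sk$.
\end{itemize}

Let $M$ and $N$ be finitely generated $R$-modules. The localizations of
$R$ away from $\fm$ are regular of dimension at most $n$, so
$\Tor_j^R(M,N)$ is supported at $\fm$, and has finite length, for $j>n$.
By \cite[Theorem 4.1]{Dao}, the lengths of $\Tor^R_{2j}(M,N)$ and
$\Tor^R_{2j+1}(M,N)$ agree for $j\gg0$ with polynomials in $j$ of degree
at most $c-1$.

\begin{defn}
Let $a_{\mathrm{ev}}$ and $a_{\mathrm{odd}}$ be the coefficients of
$j^{c-1}$ in these two polynomials. Then
\[
\eta_c^R(M,N)=\frac{a_{\mathrm{ev}}-a_{\mathrm{odd}}}{2^c\,c}.
\]
\end{defn}

This number is additive on short exact sequences in each argument
\cite[Theorem 4.3]{Dao}.

\section{Hilbert series of graded Tor modules} \label{sec:graded}

For a finitely generated graded $R$-module $T$, write
$H_T=\sum_i(\dim_\sk T_i)t^i$. If $T\neq0$, this is a Laurent polynomial
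divided by $(1-t)^{\dim T}$, and its pole at $t=1$ has order exactly
$\dim T$. In particular $H_T/H_R$ has no pole at $t=1$.

Let $M$ and $N$ be finitely generated and graded, and let $H_j$ denote
the Hilbert series of $\Tor_j^R(M,N)$. Fix an even integer $E>n$. The
first lemma is \cite[Lemma 7]{AB}.

\begin{lemma} \label{product}
The $t$-adic order of $H_j$ tends to infinity with $j$, and
\[
\sum_{j\geq0}(-1)^jH_j=\frac{H_MH_N}{H_R}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf F$ be the minimal graded free resolution of $M$. Then
$H_{\mathbf F_j}=q_jH_R$ and $H_{\mathbf F_j\otimes N}=q_jH_N$ for Laurent
polynomials $q_j$ whose orders tend to infinity. Put
$q=\sum_j(-1)^jq_j$. Euler characteristics, taken in each internal
degree, give $H_M=qH_R$ and $\sum_j(-1)^jH_j=qH_N$.
\end{proof}

\begin{defn} \label{etat}
Following \cite{MPSW2}, set
\[
\eta^R_{c,E}(M,N)(t)=\prod_{l=1}^c(1-t^{d_l})\cdot
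\sum_{j\geq E}(-1)^jH_j .
\]
\end{defn}

By Lemma \ref{product} this is a rational function. Its relation to
$\eta_c^R$ was found in \cite[Lemma 3.6]{MPSW2}, and we include a proof.

\begin{lemma} \label{value}
The function $\eta^R_{c,E}(M,N)(t)$ is a Laurent polynomial, and its
value at $t=1$ is $2^c c!\,\eta_c^R(M,N)$.
\end{lemma}

\begin{proof}
By Proposition \ref{finite}, the $\sk$-duals of the modules
$\Tor_j^R(M,N)$ with $j>n$ form a finitely generated module over a
polynomial ring on variables of bidegrees $(2,d_1),\dots,(2,d_c)$. For
$F\in\{E,E+1\}$, the Hilbert--Serre theorem therefore gives
\[
\sum_{j\geq0}H_{F+2j}(t)\,x^j=\frac{b_F(x,t)}{\prod_l(1-t^{d_l}x)}
\qquad\text{with } b_F\in\bZ[x,t,t^{-1}].
\]
Setting $x=1$ yields $\eta^R_{c,E}(M,N)(t)=b_E(1,t)-b_{E+1}(1,t)$.
Setting $t=1$ instead yields $(c-1)!\,a_{\mathrm{ev}}=b_E(1,1)$ and
$(c-1)!\,a_{\mathrm{odd}}=b_{E+1}(1,1)$.
\end{proof}

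\section{The zero at $t=1$} \label{sec:van}

We first state the two classical facts to be used. Fix a prime
$\ell\neq\operatorname{char}\sk$, and suppose for the moment that $\sk$
is algebraically closed and $n\geq2$. Then $X$ is a smooth connected
complete intersection of dimension $n-1$. Consider the commutative ring
\[
A=\bigoplus_{i=0}^{n-1}A^i,\qquad
A^i=H^{2i}_{\text{\'et}}(X,\Ql(i)),
\]
and let $h\in A^1$ be the hyperplane class. Let $K(X)$ be the
Grothendieck ring of coherent sheaves on $X$, whose product is the
alternating sum of the $\Tor$ sheaves.

\begin{itemize}
\item[(RR)] The Chern character $\ch\colon K(X)\to A$ is a ring
  homomorphism with $\ch\cO(1)=e^h$, and there is a linear map
  $\lambda\colon A\to\Ql$ with $\chi(X,\cF)=\lambda(\ch\cF)$ for every
  coherent sheaf $\cF$.
\item[(L)] $A^i=\Ql\,h^i$ whenever $2i\neq n-1$.
\end{itemize}
The first is the Hirzebruch--Riemann--Roch theorem
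\cite[Corollary 15.2.1]{Ful}, read through the cycle class map
\cite[VI.9--11]{Mil}. Here $\lambda(a)=\int_Xa\cdot\td(X)$, though we
never need this formula. The second is \cite[XI.1.6]{SGA7}.

\begin{lemma} \label{key}
Let $\sk$ be any field and $M$ a finitely generated graded $R$-module.
There is a polynomial $g\in\Ql[t]$ such that, for every finitely
generated graded $R$-module $N$, the series
\[
p_N=(1-t)\sum_{j<E}(-1)^jH_{\Tor_j^R(M,N)}-g\,H_N
\]
is a Laurent polynomial.
\end{lemma}

\begin{proof}
If $n\leq1$, every $H_T$ has at most a simple pole at $t=1$, and $g=0$
works. So let $n\geq2$. Extending the field changes none of the Hilbert
series, so we may take $\sk$ algebraically closed.

For each $i$, at least one of $A^i$ and $A^{i+1}$ is covered by (L), and
hence $hA\subseteq\Ql[h]$. As $h$ is nilpotent,
$\Ql[h]=\Ql[e^{-h}]$. We can thus choose $g\in\Ql[t]$ with
\begin{equation} \label{choice}
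(1-e^{-h})\ch\wt M=g(e^{-h}).
\end{equation}

For a finitely generated graded module $T$ and $i\gg0$, the coefficient
of $t^i$ in $H_T$ is $\chi(X,\wt T(i))=\lambda(e^{ih}\ch\wt T)$.
Multiplying the series by $t$ replaces $i$ by $i-1$, and so multiplies
the argument of $\lambda$ by $e^{-h}$. Moreover, sheafification commutes
with $\Tor$ and kills $\Tor_j^R(M,N)$ for $j\geq E$, so that
\[
\sum_{j<E}(-1)^j\big[\Tor_j^R(M,N)^{\sim}\big]=[\wt M]\cdot[\wt N]
\quad\text{in }K(X).
\]
For $i\gg0$, the coefficient of $t^i$ in $p_N$ is therefore
\[
\lambda\Big(\big((1-e^{-h})\ch\wt M-g(e^{-h})\big)\cdot
e^{ih}\ch\wt N\Big),
\]
which is zero by \eqref{choice}.
\end{proof}

We can now prove the theorem of Moore, Piepmeyer, Spiroff and Walker.

\begin{theorem} \label{main}
Let $R$ be as in Section \ref{sec:inv}, let $M$ and $N$ be finitely
generated graded $R$-modules, and let $E>n$ be even. Then
$\eta^R_{c,E}(M,N)(t)$ vanishes to order at least $c-1$ at $t=1$.
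Consequently $\eta_c^R(M,N)=0$ if $c>1$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{key} to $N$ and to $R$, with the same $g$:
\[
(1-t)\sum_{j<E}(-1)^jH_j=gH_N+p_N,
\qquad
(1-t)H_M=gH_R+p_R.
\]
Substituting both into Lemma \ref{product}, we find that $g$ cancels:
\[
(1-t)\sum_{j\geq E}(-1)^jH_j
=(gH_R+p_R)\frac{H_N}{H_R}-(gH_N+p_N)
=p_R\frac{H_N}{H_R}-p_N.
\]
By Definition \ref{etat}, this says that
\begin{equation} \label{formula}
\eta^R_{c,E}(M,N)(t)=(1-t)^{c-1}
\left(p_R\frac{H_N}{H_R}-p_N\right)
\prod_{l=1}^c\frac{1-t^{d_l}}{1-t}.
\end{equation}
None of the factors on the right has a pole at $t=1$, which proves the
first assertion. The second follows from Lemma \ref{value}.
\end{proof}

The standard quadric example (compare \cite[\S 4]{MPSW2}) illustrates
\eqref{formula} and shows that $c>1$ is needed in the second assertion.

\begin{example}
Let $R=\sk[x,y,u,v]/(xu+yv)$, $M=N=R/(x,y)$ and $E=4$. The minimal
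resolution of $M$ gives $H_0-H_1=1$, together with $H_{2j}=t^{2j}$ and
$H_{2j+1}=0$ for $j\geq1$. A line on the quadric $X$ meets a hyperplane
in one point, whose class is $h^2/2$, so we may take $g=(1-t)^2/2$. Then
\[
p_R=\tfrac12,\qquad p_N=(1-t)(1+t^2)-\tfrac12,\qquad
\frac{H_N}{H_R}=\frac{1-t}{1+t}.
\]
Formula \eqref{formula} returns $\eta^R_{1,4}(M,M)(t)=t^4$, and so
$\eta_1^R(M,M)=\frac12$.
\end{example}

As in \cite{MPSW2}, the grading on the modules can be dropped from the
second assertion.

\begin{corollary}
If $c>1$, then $\eta_c^R(M,N)=0$ for all finitely generated $R$-modules
$M$ and $N$, graded or not.
\end{corollary}

\begin{proof}
By additivity, it is enough to show that graded modules generate the
Grothendieck group $G(R)$ of finitely generated modules. The scheme
$U=\Spec R\setminus\{\fm\}$ is the complement of the zero section in a
line bundle over $X$. By homotopy invariance and localization, the
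pull-back $G(X)\to G(U)$ is surjective, so $G(U)$ is generated by
restrictions of graded modules. The kernel of $G(R)\to G(U)$ is generated
by the class of the graded module $R/\fm$.
\end{proof}

\appendix
\section{Finiteness over the Eisenbud operators}

The result below is a graded, dual form of \cite[Lemma 3.2]{Dao}. We
deduce it from Gulliksen's theorem on $\Ext$.

Let $M$ and $N$ be finitely generated graded $R$-modules, and let
$\mathbf F$ be the minimal graded free resolution of $M$. The Eisenbud
operators \cite{Eis} are chain maps
$\chi_1,\dots,\chi_c\colon\mathbf F\to\mathbf F$ that commute up to
homotopy, with $\chi_l$ lowering the homological degree by $2$ and the
internal degree by $d_l$. They make the cohomology of
$\Hom_R(\mathbf F,L)$ a module over $S=R[\chi_1,\dots,\chi_c]$, naturally
in the complex $L$. Since $Q$ is regular, Gulliksen's theorem says that
this $S$-module is finitely generated when $L$ is a finitely generated
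$R$-module; see \cite{Gul} and \cite[Theorem 9.1.4]{Avr}. By long exact
sequences, the same holds when $L$ is a bounded complex with finitely
generated cohomology.

\begin{prop} \label{finite}
Let $D=\bigoplus_{j>n}\Hom_\sk(\Tor_j^R(M,N),\sk)$, and give the dual of
$\Tor_j^R(M,N)_i$ bidegree $(j,i)$. Then $D$ is a finitely generated
module over $\sk[\chi_1,\dots,\chi_c]$, where $\chi_l$ has bidegree
$(2,d_l)$.
\end{prop}

\begin{proof}
Let $C=(N\to\bigoplus_iN_{x_i}\to\cdots)$ be the \v{C}ech complex, and
write $(-)^\vee$ for the graded $\sk$-dual. For $j>n$, inverting any
$x_i$ kills $\Tor_j^R(M,N)$. Hence the projection $C\to N$ induces an
isomorphism from the $j$th homology of $\mathbf F\otimes_RC$ onto
$\Tor_j^R(M,N)$ for $j>n$. Thus $D$ is the part in degrees $j>n$ of the
cohomology of
\[
(\mathbf F\otimes_RC)^\vee=\Hom_R(\mathbf F,C^\vee).
\]
The cohomology modules of $C^\vee$ are the duals of the local cohomology
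modules of $N$, and these are finitely generated by local duality. So $D$
is a submodule of a finitely generated $S$-module, and is itself finitely
generated over $S$. Some power $\fm^s$ kills a finite set of generators
of $D$, and $R/\fm^s$ is finite dimensional over $\sk$. The claim
follows.
\end{proof}

\end{document}
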